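# On Undecidability for Nash Blowups Along a Valuation

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $V$ be an irreducible affine variety over an algebraically closed field $k$ of characteristic zero, and let $V=V_0,V_1,V_2,\dots$ be its successive Nash blowups. Moody [1] expressed the condition that some $V_i$ is nonsingular as an explicit identity of ideals, with no bound on $i$. We show that the local form of this condition is undecidable. There is an explicit monomial valuation $\nu$, in a fixed dimension, such that no algorithm determines from a toric variety $V$ whether some $V_i$ is nonsingular at the centre of $\nu$. In fact Nash blowups can carry out any computation, at the rate of ten blowups per step.

## 1. The Nash Question Along a Valuation

Semple [2] and Nash asked whether some $V_i$ is always nonsingular. This is true for curves [3], and for surfaces if one normalizes after each blowup [4]. Castillo, Duarte, Leyton-Álvarez and Liendo showed that it is false in dimension at least four [7] and in dimension three [8]. Their examples, found by computer search [9], are toric varieties which reappear as a chart of some $V_i$.

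Say that the Nash blowups of $V$ *uniformize* a valuation $\nu$ centred on $V$ if some $V_i$ is nonsingular at the centre of $\nu$. Since the space of valuations is quasi-compact, they resolve $V$ if and only if they uniformize every such $\nu$. González Pérez and Teissier [5] proved that they uniformize monomial valuations of maximal rank on toric varieties. Duarte [6] treated toric surfaces, leaving aside valuations of rank one and rational rank two.

After the counterexamples, one would like a criterion saying when the process succeeds, or a bound for the number of steps when it does. One might also expect every failure to come from a repetition, as in [7] and [8]. We show that all three hopes fail for monomial valuations of rank one.

As in [1], no normalization is performed, and toric varieties need not be normal. The theorem concerns one valuation at a time. We do not settle whether the existence of an everywhere nonsingular $V_i$ is decidable.

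## 2. A toy theorem

Let $M$ be a lattice of rank $d$ and $v:M\to\mathbb R$ a homomorphism. We call $v(m)$ the *weight* of $m$. The associated monomial valuation is $\nu(\sum a_mX^m)=\min\{v(m):a_m\ne0\}$. For a finite set $A$ generating the group $M$, with $v\ge0$ on $A$, put
$$V(A)=\operatorname{Spec}k[X^m:m\in A].$$

Let $B\subset A$ be a basis of $M\otimes\mathbb Q$. Say that $b\in B$ *occurs* in $m$ if its coefficient in $m$ is nonzero. The *derivatives* of $m\notin B$ are the elements $m-b$ with $b$ occurring in $m$. Let $A'$ consist of $B$ and all derivatives of elements of $A\setminus B$.

We need one numerical invariant. Let $\delta_1,\dots,\delta_d$ be the vector fields $X_j\,\partial/\partial X_j$ for a basis of $M$. For a birational model $W$ on which $\nu$ has a centre, put
$$\rho(W)=\min\nu(\det(\delta_jg_i)),$$
where $g_1,\dots,g_d$ range over the local ring at the centre. If $V_i$ is nonsingular at the centre, the next blowup does not change this ring, so $\rho(V_{i+1})=\rho(V_i)$.

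The following description of charts is standard [5], [10], [11].

**1. Lemma.** If $v\geq0$ on $A'$, then $V(A')$ is an open subset of the Nash blowup of $V(A)$ containing the centre of $\nu$, and $\rho(V(A))=\sum_{b\in B}v(b)$.

Proof. If $m=\sum\lambda_bb$ then $dX^m=\sum\lambda_bX^{m-b}dX^b$. Thus the $\lambda_bX^{m-b}$ are the coordinates of the Gauss map in the chart of the Grassmannian where the $dX^b$ are independent. Together with the $X^b$ they generate the ring of the closure of the graph over this chart. They lie in the valuation ring, which gives both assertions. ∎

Here is how Nash blowups do arithmetic. Take variables $t,x_1,x_2,x_3$ of weights $1,0,0,0$. Take integers $h_1,h_2,h_3,w$ such that $D=h_1+h_2+h_3-w$ satisfies $1\le D<\min h_i$.

**Toy Theorem.** Let $V=\operatorname{Spec}k[t,\,t^{h_1}x_1,\,t^{h_2}x_2,\,t^{h_3}x_3,\,t^wx_1x_2x_3]$. The centre of $\nu$ on $V_2$ lies in an affine space with coordinates
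$$t,\qquad t^{w-h_2-h_3}x_1,\qquad t^{w-h_1-h_3}x_2,\qquad t^{w-h_1-h_2}x_3.$$

Indeed, put $y_i=t^{h_i}x_i$ and apply Lemma 1 twice with the basis $t,y_1,y_2,y_3$. The last generator gives $y_i/t^D$, $y_iy_j/t^{D+1}$ and $y_1y_2y_3/t^{D+2}$. These are monomials in $t$ and the $y_i/t^D$, as claimed.

Thus $t^wx_1x_2x_3$ acts as an instruction to replace $h_3$ by $w-h_1-h_2$. When several instructions compete, the smallest result enters the basis. Sums and minima suffice for computation, but an instruction is used up when it acts. Our task is to make instructions reproduce themselves while controlling all their other derivatives.

To state the result, recall that a *counter machine* [12] has finitely many states and finitely many counters $z_1,z_2,\ldots\in\mathbb N$. The state and the set of vanishing counters determine the next state and an increment in $\{-1,0,1\}$ for each counter. A vanishing counter is never decreased. There is a halting state, different from the initial state, which is never left. On input $z$ the counters start at $(z,0,\dots,0)$.

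Let $\theta$ be the positive root of $Y^{1000}+10^{21}Y-1$.

**Main Theorem.** For every counter machine there are an integer $d$ and a computable family of finite sets $A(z)\subset\mathbb Z^d$, of bounded cardinality, with the following property. Let $\nu$ be the monomial valuation with weights
$$(1,\theta,\theta^2,\dots,\theta^{999},0,\dots,0).$$
Let $V=V(A(z))$, and let $T\le\infty$ be the running time on input $z$.

1. (i) For $i<10T$, the centre of $\nu$ on $V_i$ is a singular closed point.
2. (ii) For $i\geq 10T$, the variety $V_i$ is nonsingular at the centre of $\nu$.

We shall prescribe a basis $B_t$ for every time $t$ and verify that the blowups produce it. Each instruction will periodically meet two basis elements of nearly equal weight. One of the resulting derivatives is executed, and the other becomes a new copy of the instruction. This double use of a description goes back to von Neumann [14]. Simulating machines by piecewise affine maps, as in section 4, is also a familiar idea [13]. The dimension $d$ is very large, and we make no attempt to reduce it.

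## 3. The Number $\theta$

We have $0<\theta<10^{-21}$, and $\theta$ is a unit of $\Lambda=\mathbb Z[\theta]\subset\mathbb R$. By Rouché's theorem it is the only root of $\Phi=Y^{1000}+10^{21}Y-1$ in the closed unit disc. Hence $\Phi$ is irreducible, since a nonconstant monic integer factor not vanishing at $\theta$ would have constant term of modulus greater than one. Every other root satisfies $|\theta'|^{999}\le10^{21}+1$, so
$$1<|\theta'|<1.05.$$

For $a\in\Lambda$ let $\|a\|$ be the largest modulus of its images under the other $999$ embeddings. Let $\Sigma_N$ be the additive monoid generated by the basis $\theta^N,\dots,\theta^{N+999}$ of $\Lambda$. The equation $\Phi(\theta)=0$ gives $\Sigma_N\subset\Sigma_{N+1}$.

**2. Lemma.** There are constants $C_0,\gamma_0>0$ with the following properties.

1. (i) Every $a\in\Lambda$ is a sum $a_1+a_2$ in $\Lambda$ with $|a_i|\le(|a|+\theta)/2$ and $\|a_i\|\le(\|a\|+C_0)/2$.
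2. (ii) If $a>0$, $N\ge0$ and $\|a\|\le\gamma_0\theta^{-N}a$, then $a\in\Sigma_N$.

Proof. For (i), choose a subsum $a'$ of $\theta^2+\dots+\theta^{1001}$ congruent to $a$ modulo $2\Lambda$, and take $(a\pm a')/2$.

For (ii), we may assume $N=0$, because $\|\theta^{-N}a\|\le\|a\|$. The trace dual of the basis $1,\dots,\theta^{999}$ consists of the coefficients of
$$\frac{\Phi(Y)}{\Phi'(\theta)(Y-\theta)}=\frac{Y^{999}+\theta Y^{998}+\dots+\theta^{999}+10^{21}}{\Phi'(\theta)}.$$
These are positive. So each coordinate of $a$ is a fixed positive multiple of $a$, plus $O(\|a\|)$. ∎

Since $\Lambda$ is dense in $\mathbb R$, we can fix $c_0,\dots,c_6\in\Lambda$ with $c_i$ within one percent of $10^{-3i}$. Note that $8\theta<c_6/100$. Put
$$\tau=\frac{c_0+c_1+c_2+2c_3}{1-\theta},\qquad \mu=c_1+c_2+c_4+c_5,$$
$$\Delta=\tau-c_0-\mu,\qquad c_1'=c_1-(1-\theta^2)\Delta.$$
Then $c_1'\in\Lambda$ and $\tau<2$. Also $\Delta=2c_3-c_4-c_5+\theta\tau$ lies between $1.9c_3$ and $2c_3$.

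## 4. Signals

Fix a counter machine. From now on constants may depend on the machine but not on the input $z$. Let $n_1\geq2$ be a sufficiently large integer constant, and put $n_0=2(z+n_1)$.

To *round* $n\ge n_0-1$ attach the configuration of the machine after $\lfloor(n-n_0)/2\rfloor+1$ steps. Its counters are at most $n$. The *main registers* are the following sequences in $\Lambda\cap[0,1]$:

- for each state $s$, the indicator $u_s(n)$ that the state is $s$;
- for each counter, $y_i(n)=\theta^{z_i}$;
- the sequence $y_0(n)=\theta^{3n}$.

An *atom* is one of the following expressions, with $i\geq1$, or its negative:
$$0,\quad 1,\quad u_s,\quad \theta^{-1}(1-y_i),\quad 1-\theta^{-1}(1-y_i),\quad \theta^{-1}y_i,\quad y_i,\quad \theta y_i,\quad \theta^6y_0.$$
It has the form $\alpha+\alpha'u$, where $u$ is a main register, $|\alpha|\le\theta^{-1}$, and $\alpha'$ is zero or $\pm\theta^j$ with $-1\le j\le6$. Its values have modulus at most $\theta^{-1}$.

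The indicators of $z_i\neq0$ and $z_i=0$ are respectively
$$\min(1,\theta^{-1}(1-y_i)),\qquad\max(0,1-\theta^{-1}(1-y_i)).$$
Let $\chi_{s,Z}$ indicate that the state is $s$ and the set of vanishing counters is $Z$. It is the minimum of $u_s$ and suitable indicators of this kind. Now $u_{s'}(n+2)$ is the maximum of $0$ and those $\chi_{s,Z}(n)$ which lead to $s'$. If $\epsilon_i(s,Z)$ is the increment of the $i$th counter, then
$$y_i(n+2)=\max_{s,Z}\min\bigl(\chi_{s,Z}(n),\theta^{\epsilon_i(s,Z)}y_i(n)\bigr).$$
Finally $y_0(n+2)=\theta^6y_0(n)$.

By distributivity, for each main register $u$ and each sign we can write
$$\pm u(n+2)=\max_jF_j(n),$$
where each $F_j$ is a minimum of atoms. For each $F$ so arising introduce an *auxiliary register* $w_F(n)=-\theta F(n-1)$, for $n\ge n_0$. It takes values in $[-1,1]$, and
$$\mp\theta u(n+1)=\min_jw_{F_j}(n),\qquad-\theta w_F(n+1)=\theta^2F(n).\tag{1}$$

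Given constants $H,H'$, a *signal* is a formal expression $x=\kappa u+\kappa'$, where $u$ is a register and $\kappa,\kappa'\in\Lambda$ satisfy
$$|\kappa|,|\kappa'|\le4\theta,\qquad\|\kappa\|\le H,\qquad\|\kappa'\|\le H'.$$
We require $\kappa\ge0$ if $u$ is auxiliary. The set of signals is finite and independent of $z$, and always $|x(n)|\le8\theta$.

**3. Proposition.** Let $H$ be sufficiently large, and then let $H'$ be sufficiently large. For every signal $x$ and $c\in\{c_4,c_5\}$ there is a nonempty set $G(c,x)$ of pairs of signals, independent of $z$, such that
$$\theta(c-x(n+1))=\min_{(x',x'')\in G(c,x)}\bigl(x'(n)+x''(n)\bigr)\qquad(n\ge n_0).$$
Any two of the sums on the right are equal or differ by at least $\gamma_1\theta^n$, for a constant $\gamma_1>0$.

Proof. Suppose first that $x=\kappa u+\kappa'$ with $u$ main. Split $\theta(c-\kappa')=\kappa_1'+\kappa_2'$ by Lemma 2(i). By (1), with the sign of $\kappa$, we can take the pairs $(|\kappa|w_{F_j}+\kappa_1',\ \kappa_2')$.

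Suppose next that $x=\kappa w_F+\kappa'$, so that $\kappa\geq0$. For each atom $\alpha+\alpha'u$ of $F$, split
$$\theta^2\kappa\alpha'=\kappa_1+\kappa_2,\qquad\theta(c-\kappa')+\theta^2\kappa\alpha=\kappa_1'+\kappa_2',$$
and take the pair $(\kappa_1u+\kappa_1',\ \kappa_2u+\kappa_2')$. Again (1) gives the formula.

Every number which was split has modulus at most $\theta$, and so do its parts. Since $1.05^8<3/2$, we have $\|\kappa_i\|\le\frac34H+\frac12C_0$, which is at most $H$ for large $H$. Likewise $\|\kappa_i'\|$ is at most $\frac34H'$ plus a constant depending on $H$. Thus these are pairs of signals.

When the atom $\pm\theta^6y_0$ is involved there is only one pair. Otherwise two sums differ by $\theta|\kappa|$ or $\theta^2\kappa$ times a difference of values of atoms. Such a difference is a sum of at most six terms $\pm\theta^i$ with $i\le n+1$. If nonzero, it has modulus at least $\theta^{n+1}/2$. There are only finitely many $\kappa$, so the last assertion follows. ∎

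## 5. The Bases $B_t$

Let the finite set $I$ consist of two *axes* $e_0,e_1$ and two *banks* of *letters*. We number axes and banks modulo $2$. Each bank has:

- letters of the *first kind* $p^\circ$, $p^*$, and $p_x$ for each signal $x$;
- letters of the *second kind* $r^*$, and $r_x$ for each signal $x$.

Put $M=\Lambda\oplus\mathbb Z^I$ and $v(a,\xi)=a$. We identify $I$ with the standard basis of $\mathbb Z^I$. In the evident basis of $M$, the weights are those of the Main Theorem.

For the letters of bank $n$ define
$$[p_x]_n=c_4-x(n),\qquad[p^\circ]_n=c_4-c_6,\qquad[p^*]_n=c_4+c_5-\theta c_6,$$
$$[r_x]_n=c_5-x(n),\qquad[r^*]_n=c_5+c_6-\theta c_6.$$

Round $n$ consists of the times $t=5n+j$ with $0\le j\le4$. We start at $t_0=5n_0$. The basis $B_t$ of $M\otimes\mathbb Q$ consists of the *small elements* $(\theta^{4n+i},0)$ for $0\le i\le999$, and one element
$$b_i(t)=(h_i(t),\ \beta_i(t)\,i)$$
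for each $i\in I$. The table gives $\theta^{-n}h_i(t)$, followed for the axes by $\beta_i(t)$. For letters $\beta_i(t)=1$.

| | $j=0$ | $j=1$ | $j=2$ | $j=3$ | $j=4$ |
|---|---|---|---|---|---|
| $e_n$ | $c_0;\ 2$ | $c_1;\ 10$ | $c_3;\ 1$ | $c_3;\ 1$ | $c_3;\ 1$ |
| $e_{n+1}$ | $c_1';\ -10$ | $c_1';\ -10$ | $c_2;\ -4$ | $\theta c_0;\ 2$ | $\theta c_0;\ 2$ |
| $p$ of the first kind, bank $n$ | $[p]_n$ | $[p]_n$ | $[p]_n$ | $[p]_n$ | $\theta c_6$ |
| $r$ of the second kind, bank $n$ | $[r]_n$ | $[r]_n$ | $[r]_n$ | $[r]_n$ | $[r]_n$ |
| letters of bank $n+1$ | $c_6$ | $c_6$ | $c_6$ | $c_6$ | $c_6$ |

The first two rows do not involve the machine, and we also use them before time $t_0$.

Observe that $b_i(t)$ occurs in $(a,\xi)$ exactly when $\xi_i\ne0$. Each $h_i(t)$ is nonincreasing in $t$ and exceeds $\theta^{3n}$. The total weight of $B_t$ is strictly decreasing.

The element of greatest weight in $B_t$ will be called the *top*. It lies on $e_{n+1}$ when $j=2$, and on $e_n$ otherwise.

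For $J\subset I$ put
$$\tau_t(J)=\sum_{s\ge t}\max\bigl(\{\theta^{3\lfloor s/5\rfloor}\}\cup\{h_i(s):i\in J\}\bigr).$$
This bounds the total weight which an element supported in $J$ can lose by differentiation from time $t$ onwards. We have
$$\tau_{5n}(I)=\theta^n\tau<2\theta^n,\qquad\theta^{3n}<\tau_t(\emptyset)<6\theta^{3n}.\tag{2}$$
Each weight on an axis lasts at most three steps, and is then divided by more than $900$. Therefore, for an axis $e$,
$$h_e(t)>2\tau_{t+1}(\{e\})\quad\text{whenever }b_e(t+1)\ne b_e(t).\tag{3}$$

## 6. Words and Routes

We now write down the instructions. For $0\le l\le8$ define $x_l\in\Lambda$ and $\sigma_l\in\mathbb Z$ by
$$\sum_{s=0}^lb_{e_{n+1}}(5n+5+s)=(\theta^nx_l,\ \sigma_le_{n+1}).\tag{4}$$
They are independent of $n$. We have $0<x_l<2\theta$ and
$$(\sigma_0,\dots,\sigma_8)=(2,12,13,14,15,5,-5,-9,-7).\tag{5}$$
In the ten steps following time $5n+5$, the element $b_{e_{n+1}}$ takes a new value exactly at the times $5n+5+l$ with $l\in\{1,2,5,7,8\}$.

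For signals $x,x'$ and $\pi\in\mathbb Z^I$, write
$$\langle x,x';\pi\rangle=p_x+r_{x'}+\pi,$$
where $p_x,r_{x'}$ are in bank $n$. The set $\Omega_n\subset\mathbb Z^I$ of *words* consists of the following.

1. *Writing words.* For $q=p_x$ in bank $n+1$, take $\langle x',x'';q\rangle$ for all $(x',x'')\in G(c_4,x)$. For $q=r_x$ use $G(c_5,x)$. For each of the other three letters $q$ of that bank take $\langle\theta[q]_{n+1},0;q\rangle$; here $[q]_{n+1}$ is a constant.
2. *Erasing words.* Take $p^*+p$ for every letter $p$ of the first kind, and $p^\circ+r^*+r$ for every letter $r$ of the second kind, all in bank $n$.
3. *Small words.* Take $\langle\theta^{4+i}y_0,0;0\rangle$ for $0\le i\le999$.
4. *Clock words.* Take $\langle x_l,0;\sigma_le_{n+1}\rangle$ for $l\in\{1,2,5,7,8\}$.
5. *Stopping words.* Put $f=2\theta(1-u_{\rm halt})$. For $g\in\{1,-20\}$ take $\langle f,0;ge_{n+1}\rangle$ if $n$ is odd, and $\langle f+x_4,0;(15+g)e_{n+1}\rangle$ if $n$ is even.

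We take $H,H'$ large enough that the finitely many expressions used here are signals. The set $\Omega_n$ depends only on the parity of $n$.

A word $\omega\in\Omega_n$ has $e_n$-coordinate zero. Its $e_{n+1}$-coordinate $\sigma$ belongs to $\{0,12,13,5,-9,-7,1,-20,16,-5\}$. In particular
$$\sigma\notin\{2,3,4,-6,-8,-10\}.\tag{6}$$
Put
$$m_\omega(n)=(\theta^n\mu,\ \omega+10e_n-4e_{n+1}).$$

A *route* is a finite sequence of nonzero elements $m_t\in M$, indexed by consecutive times, in which $m_{t+1}=m_t-b$ for some $b\in B_t$ occurring in $m_t$. This forces $m_t\notin B_t$, so $m_{t+1}$ is a derivative of $m_t$. Call $\tau_t(I)-v(m)$ the *deficit* of $m$ at time $t$. Subtracting the top, and advancing the time by one, preserves the deficit. We use four kinds of route.

**Copying routes.** For $n\ge n_0-2$ and $\omega\in\Omega_n$, start from $m_\omega(n)$ at time $5n+1$. Subtract $b_{e_{n+1}}(5n+1)$, and then subtract the top nine times.

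The $(e_n,e_{n+1})$-coordinates are successively as follows, with the coordinate about to be used underlined:
$$(10,\underline{\sigma-4}),\ (10,\underline{\sigma+6}),\ (\underline{10},\sigma+10),\ (\underline9,\sigma+10),\ (8,\underline{\sigma+10}),\ (8,\underline{\sigma+8}),$$
$$(\underline8,\sigma-2),\ (12,\underline{\sigma-2}),\ (12,\underline{\sigma-3}),\ (\underline{12},\sigma-4),\ (10,\sigma-4).$$
By (6) the underlined numbers are nonzero. The deficit is initially $\theta^n\Delta$. The first step lowers it by $\theta^n(c_1-c_1')$, and it then remains $\theta^{n+2}\Delta$. So the route ends at $m_\omega(n+2)$, at time $5(n+2)+1$.

**Working routes.** For $n\ge n_0$ and $\omega\in\Omega_n$, start again from $m_\omega(n)$ at time $5n+1$. Subtract the top twice, which is permitted since $\sigma\neq4$. This gives
$$(\theta^n(c_4+c_5),\ \omega)\quad\text{at time }5n+3.$$
If $\omega=\langle x,x';\pi\rangle$, subtract $b_{p_x}$ and then $b_{r_{x'}}$. The route ends at
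$$\bigl(\theta^n(x(n)+x'(n)),\ \pi\bigr)\quad\text{at time }5n+5.\tag{7}$$
If $\omega=p^*+p$, subtract $b_{p^*}$, ending at $b_p(5n+4)$. If $\omega=p^\circ+r^*+r$, subtract $b_{p^\circ}$ and then $b_{r^*}$, ending at $b_r(5n+5)$.

**Clock routes.** For $n\ge n_0-2$ and $l\in\{1,2,5,7,8\}$, start from (4) at time $5n+5$, and subtract its first $l$ summands in order. This is permitted because the numbers (5) are distinct and nonzero. The route ends at $b_{e_{n+1}}(5n+5+l)$.

**Stopping routes.** For even $n\ge n_0$ with $f(n)=0$, and $g\in\{1,-20\}$, start from $(\theta^nx_4,(15+g)e_{n+1})$ at time $5n+5$. Subtract the current $b_{e_{n+1}}$ five times. This is permitted because $15+g\notin\{0,2,12,13,14\}$. The route ends at $(0,ge_{n+1})$, at time $5n+10$.

An element is *active* at time $t\ge t_0$ if it is the term at time $t$, other than the last, of one of these routes. Every route ends with nonnegative weight, so active elements have positive weight.

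Define $A(z)=A_{t_0}$ to be $B_{t_0}$ together with the elements active at time $t_0$. The latter lie on the copying and clock routes with $n=n_0-2$ or $n=n_0-1$. This set is computable from $z$ and has bounded cardinality.

It also generates $M$. Indeed $B_{t_0}$ supplies $\Lambda$ and the letters. Modulo these, the copying routes of the clock words with $\sigma=12$ and $\sigma=13$ differ by $e_{n+1}$, and both parities of $n$ are present.

## 7. Study of the Other Derivatives

Call $(a,\xi)\in M$ *inert* at time $t=5n+j$ if one of the following holds:

- (a) $\xi=0$ and $a\in\Sigma_{4n}\setminus\{0\}$;
- (b) $a>\tau_t(\operatorname{supp}\xi)$;
- (c) $\xi=q$ is a letter and $a>h_q(t)+\tau_t(\emptyset)$.

Inert elements have positive weight. An element of negative deficit satisfies (b).

**4. Lemma.** If $m\notin B_t$ is inert at time $t$, its derivatives are inert at time $t+1$. The elements of $B_t\setminus B_{t+1}$ are also inert at time $t+1$.

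Proof. Case (a) is preserved because the small elements freely generate $\Sigma_{4n}$, and these monoids increase. In case (b) the support does not grow, and the weight subtracted is at most the first term of $\tau_t$. In case (c), subtracting $b_q(t)$ gives (b) with empty support. Subtracting a small element preserves (c), since $h_q$ is nonincreasing.

A discarded small element satisfies (a). A discarded axis element satisfies (b), by (3). When the weight of a letter changes it drops by more than $\theta^nc_6/2$, so the old element satisfies (c), by (2). ∎

**5. Lemma.** Let $m$ be active at time $t=5n+j$. Each derivative of $m$ is either the next term of a route of section 6 through $m$, or is inert at time $t+1$.

Proof. There are four cases.

*First, suppose $m$ is on a copying route, or on a working route with $j\le2$.* Subtracting the top continues a route. The deficit of $m$ is either at most $\theta^{n+1}\Delta$, or else equals $\theta^n\Delta$ with $j\le2$.

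Every other element of $B_t$ is lighter than the top by at least $\theta^nc_3/2$, which exceeds $\theta^{n+1}\Delta$. So under the first alternative the other derivatives have negative deficit.

When $j\le2$, the gap is at least $3\theta^nc_3>\theta^n\Delta$, with the single exception of $b_{e_{n+1}}$ at $j=1$. Under the second alternative this exception is the first step of the copying route of $m=m_\omega(n)$. All remaining derivatives have negative deficit.

*Second, suppose $m$ is on a working route with $j=3$.* Its weight is $\theta^n(c_4+c_5)$, and its support omits $e_n$. Subtract an element which does not belong to a letter of the first kind in bank $n$. The remaining weight is at least
$$\theta^n(c_4-c_6)>\theta^n(c_5+c_6+2\theta)>\tau_{t+1}(I\setminus\{e_n\}),$$
so (b) holds. The only other departure from the route is to subtract $b_p$ when the word is $p^*+p$ with $p\ne p^*$. This gives $(a,p^*)$ with $a\ge\theta^n(c_5-8\theta)$. Since $h_{p^*}(t+1)=\theta^{n+1}c_6$, condition (c) holds.

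*Third, suppose $m$ is on a working route with $j=4$.* Its weight is at least $\theta^n(c_5-8\theta)$. Apart from the letters of the second kind in bank $n$, every element occurring in it has weight at most $\theta^nc_6$. Subtracting one of these leaves more than $2\theta^{n+1}$, so the deficit is negative. The only other departure is to subtract $b_r$ from $(\theta^n(c_5+c_6),r^*+r)$ with $r\ne r^*$. This gives $(a,r^*)$ with $a\ge\theta^n(c_6-8\theta)$, and (c) holds.

*Finally, suppose $m$ is on a clock or stopping route*, on the axis $e$, ending at time $t'$. Then $v(m)\ge\sum_{s=t}^{t'-1}h_e(s)$, and $b_e(t')\neq b_e(t'-1)$. A derivative off the route subtracts a small element, of weight less than $h_e(t)/2$. By (3), the remaining weight is greater than
$$\tfrac12h_e(t)+\sum_{s=t+1}^{t'-1}h_e(s)>\tau_{t'}(\{e\})+\sum_{s=t+1}^{t'-1}h_e(s)=\tau_{t+1}(\{e\}).$$
Thus (b) holds. ∎

Let $T$ be the running time and put $t_*=t_0+10T$. Whenever $B_t\subset A_t$, define $A_{t+1}=A_t'$ using the basis $B_t$.

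**6. Proposition.** For every integer $t$ with $t_0\le t\le t_*$, the set $A_t$ is defined and contains $B_t$ and all elements active at time $t$. Its other elements are inert, except that for $t=t_*$ it also contains the four elements
$$(0,e_0),\quad(0,-20e_0),\quad(0,e_1),\quad(0,-20e_1).\tag{8}$$

Proof. We use induction on $t$. By Lemmas 4 and 5 it remains to examine the ends of routes. We must also check that these supply every new basis element and the start of every new route.

A copying route ends at the start of the next copying and working routes for its word. Erasing words and clock routes end at basis elements. The other working routes end at (7), which we read as follows.

- For writing words with target $q$, Proposition 3 shows that the least weight is $\theta^{n+1}[q]_{n+1}$. This gives $b_q(5n+5)$. Any larger weight exceeds it by at least $\gamma_1\theta^{2n}$, which is more than $6\theta^{3n}$ since $n_1$ is large. The corresponding element satisfies (c).
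- The small words give $(\theta^{4n+4+i},0)$, the small elements of the next round.
- The clock words give the starts of the clock routes.
- If $f(n)\neq0$, a stopping word gives weight at least $2\theta^{n+1}$, and so an inert element.

Thus every change in the table is supplied. Changes on the axes come from clock routes, changes in bank $n$ from erasing words, and changes in bank $n+1$ from writing words.

If $T=\infty$ then $f$ never vanishes and we are done. Otherwise $f$ first vanishes in the even round $n=n_0+2T-2$, and it vanishes in round $n+1$ as well. The stopping words of round $n$ start the stopping routes, which end at $(0,ge_{n+1})$ at time $5n+10=t_*$. Those of round $n+1$ give $(0,ge_{n+2})$ at the same time. These are the elements (8). ∎

## 8. The Main Theorem

**7. Theorem.** Let $V=V(A(z))$.

1. (i) If $i<10T$, the centre of $\nu$ on $V_i$ is a singular closed point, and $\rho(V_{i+1})<\rho(V_i)$.
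2. (ii) If $T$ is finite, the centre of $\nu$ on $V_{10T}$ lies in an open subset isomorphic to $\mathbb A^{d-2}\times\mathbb G_m^2$.

Proof. By Proposition 6 and Lemma 1, $V(A_t)$ is an open subset of $V_{t-t_0}$ containing the centre, for $t_0\le t\le t_*$.

For (i), put $t=t_0+i<t_*$. All elements of $A_t$ have positive weight, so the centre is the torus fixed point of $V(A_t)$. Moreover
$$\rho(V_i)=\sum_{b\in B_t}v(b)>\sum_{b\in B_{t+1}}v(b)\ge\rho(V_{i+1}).$$
Hence this point is singular.

For (ii), write $t=t_*=5n$. We show that $A_t$ generates the monoid
$$\Sigma_{4n}\ \oplus\bigoplus_{q\text{ a letter}}\mathbb N\,b_q(t)\ \oplus\ \mathbb Ze_0\ \oplus\ \mathbb Ze_1.\tag{9}$$
It generates at least this much, since it contains $B_t$ and (8). Conversely, take $(a,\xi)\in A_t$. Its letter coordinates are nonnegative with sum at most three, since this holds in $A_{t_0}$ and is preserved by differentiation. It remains to prove that
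$$a^*=a-\sum_q\xi_qh_q(t)$$
belongs to $\Sigma_{4n}$.

We first claim that either $a^*\in\Sigma_{4n}$ or $a^*\ge\theta^{3n}$. This is immediate for $B_t$, for (8), and for inert elements of types (a) and (c). It is also immediate for type (b) when there is no letter in the support. For the other elements of type (b), let $h$ be the largest weight of a letter in the support. Letter weights are constant during the first four times of a round, so $a>4h$ and $a^*>h>\theta^{3n}$.

The active elements at time $t$ lie on copying or clock routes. In the first case $a\ge\theta^n(\tau-\Delta)>\theta^nc_0$, whereas every letter has weight less than $2\theta^nc_4$. In the second case there are no letters, and $a$ is at least the weight of an axis element. This proves the claim.

Now consider conjugates. At round $n_0$, each register is a sum of at most three terms $\pm\theta^i$ with $0\le i\le3n_0+4$. The weights in $A_{t_0}$ are the numbers $\theta^{4n_0+i}$, the numbers $\theta^{n_0}[q]_{n_0}$, and finitely many constants times $\theta^{n_0}$. Since $1.05^4<2$, they all satisfy $\|\cdot\|\le C2^{n_0}$ for a constant $C$.

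Each differentiation at most doubles this bound. There have been $5(n-n_0)$ of them, so
$$\|a^*\|\le4C\,32^n\le\gamma_0\theta^{-n},$$
the last inequality holding because $n\geq n_1$ and $n_1$ is large. If $a^*\ge\theta^{3n}$, this gives $\|a^*\|\le\gamma_0\theta^{-4n}a^*$. Lemma 2(ii) then gives $a^*\in\Sigma_{4n}$. This proves (9), and with it (ii). ∎

The Nash blowup is an isomorphism over the nonsingular locus, so the Main Theorem follows.

## 9. Connection with the Nash Resolution Question

There is a counter machine for which the set of inputs with finite running time is not decidable [12]. Fix such a machine, and the corresponding $d$, $\nu$ and $A(z)$.

**8. Corollary.** No algorithm decides, from a finite set $A$ generating $\mathbb Z^d$ with $v>0$ on $A$, whether the Nash blowups of $V(A)$ uniformize $\nu$. When they do, the number of blowups required is not bounded by any computable function of $A$.

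Proof. Apply the Main Theorem to $A(z)$. Either an algorithm or a computable bound would decide whether $T$ is finite. ∎

Failure also cannot always be detected by waiting for a repetition. Let $\Gamma_i$ be the monoid generated by $A_{t_0+i}$. By a *loop* we mean indices $i<i'<10T$ and an automorphism $\varphi$ of $M$ such that $\varphi(\Gamma_i)=\Gamma_{i'}$ and $v\circ\varphi$ is a positive multiple of $v$.

**9. Corollary.** For some $z$, every Nash blowup in the tower of $V(A(z))$ is singular at the centre of $\nu$, and there is no loop.

Proof. A loop makes the sequence of local rings at the centres periodic up to isomorphism. They are then all singular, so $T=\infty$. A proposed loop can be checked in finitely many steps. If there were a loop whenever $T=\infty$, we could decide halting by running the machine and searching for a loop at the same time. ∎

Finally we return to the criterion of [1]. For an ideal $J$ of the coordinate ring $R$, let $\mathcal J(J)$ be generated by the determinants of $d+1$ rows $(g,\delta_1g,\dots,\delta_dg)$ with $g\in J$. Put $J_0=R$ and $J_{i+1}=J_i\mathcal J(J_i)$. Moody proves that $V_i=Bl_{J_i}V$, and that the Nash blowups resolve $V$ if and only if
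$$J_i^{N-d-2}J_{i+1}^{d+3}=J_i^NJ_{i+2}\tag{10}$$
for some $i$ and some $N\geq d+2$ ([1], Lemma 4 and Theorem 16).

**10. Theorem.** For $V=V(A(z))$, the two sides of (10) have the same value under $\nu$ if and only if $i\ge10T$. Consequently it is undecidable whether they ever have the same value.

Proof. Choose $g_0\in J$ of least value. Dividing the $d+1$ functions in one of the determinants by $g_0$ divides the determinant by $g_0^{d+1}$. Over the valuation ring, the rows $(g,\delta g)$ for $g\in g_0^{-1}J$ span the same module as $(1,0)$ and the rows $(0,\delta g)$. These $g$ generate the $k$-algebra $R[J/g_0]$, a chart of $Bl_JV$ containing the centre. Hence
$$\nu(\mathcal J(J))=(d+1)\nu(J)+\rho(Bl_JV),$$
and therefore
$$\nu(J_{i+1})=(d+2)\nu(J_i)+\rho(V_i).$$
The value of the left side of (10) minus that of the right side is thus $\rho(V_i)-\rho(V_{i+1})$. By Theorem 7 this is positive for $i<10T$ and zero for $i\ge10T$. ∎
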